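\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsthm,amsmath,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newtheorem{prob}{Problem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title{Universality of the zeta function on the line $\Re(s)=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all compact sets $K\subset\C$ on which Voronin's universality theorem holds for $\log\zeta(s)$. They are the subsets of the strip $1/2<\Re(s)\le 1$ that do not disconnect the half-plane $\Re(s)<1$, and whose part on the line $\Re(s)=1$ carries no measure $\mu\ne0$ with
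\[
\int_1^\infty \abs{\hat\mu(u)}\frac{du}{u}<\infty .
\]
The zeta function itself is universal on every compact subset of that line of logarithmic capacity zero, and on none of positive Hausdorff dimension. We also show that its derivative is universal on the whole line in the sense of convergence almost everywhere: every measurable function is the limit almost everywhere of a sequence $\zeta'(1+it+i\tau_n)$. For $k\ge2$, the function $\zeta^{(k)}$ is universal in sup-norm on a compact subset of the line if and only if that set contains no Carleson set of positive measure. All results are unconditional.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Voronin's theorems}
For a compact set $K\subset \C$, let $A(K)$ be the space of functions continuous on $K$ and holomorphic in its interior. We say that $F$ \emph{approximates} $f$ on $K$ if, for every $\epsilon>0$,
\[
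\liminf_{T\to\infty}\frac1T\meas\Big\{\tau\in[0,T]:\ \max_{s\in K}\abs{F(s+i\tau)-f(s)}<\epsilon\Big\}>0 .
\]
We call $\log\zeta$, or a derivative $\zeta^{(k)}$ with $k\ge1$, \emph{universal on $K$} if it approximates every $f\in A(K)$. For $\zeta$ itself we ask this only for $f$ without zeros on $K$. The logarithm is defined by horizontal continuation from the right, and shifts for which it is undefined are not counted. If $\C\setminus K$ is connected, then every zero-free $f\in A(K)$ has a logarithm in $A(K)$, so universality of $\log\zeta$ implies that of $\zeta$.

The following theorem was proved for discs by Voronin \cite{Voronin2}. The general form goes back to Gonek \cite{Gonek} and Bagchi \cite{Bagchi}; see the survey \cite{Matsumoto}.

\begin{thm}\label{t:vor}
Let $K$ be a compact subset of the strip $1/2<\Re(s)<1$ with connected complement. Then $\log\zeta$, $\zeta$ and the derivatives of $\zeta$ are universal on $K$.
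\end{thm}

An earlier theorem of Voronin \cite{Voronin1} says that the values of $(\zeta,\zeta',\dots,\zeta^{(k)})$ on the line $\Re(s)=\sigma$ are dense in $\C^{k+1}$. This holds for $1/2<\sigma\le1$, with the endpoint included. One is thus led to ask how much of Theorem \ref{t:vor} remains true at $\sigma=1$.

\subsection{Andersson's lower bound}
Andersson \cite[Theorem 8]{And1} found that
\begin{equation}\label{e:and}
\inf_T\max_{T\le t\le T+\delta}\abs{\zeta(1+it)}=\frac{\pi^2e^{-\gamma}}{24}\delta+O(\delta^3).
\end{equation}
Hence $\zeta$ is not universal on any segment of the line $\Re(s)=1$. He later obtained universality theorems on this line in which the set is shrunk towards a point and a large constant is added to the target, both depending on the accuracy \cite{And3,And4}. Seip \cite{Seip} studied the limits of shifts on the two open sides of the line. In this paper the set is fixed, and it may lie in the line or touch it.

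\subsection{The sets of universality}
For a complex measure $\mu$ of compact support in $\R$, put
\[
\hat\mu(u)=\int e^{-iut}\,d\mu(t),\qquad I(\mu)=\int_1^\infty\abs{\hat\mu(u)}\frac{du}{u}.
\]
We call a compact set $E\subset\R$ \emph{thin} if $I(\mu)=\infty$ for every complex measure $\mu\neq0$ on $E$. Our main theorem gives the exact range of validity of Voronin's theorem for $\log\zeta$.

\begin{thm}\label{t:main}
Let $K\subset\C$ be compact and nonempty, and let $E=\{t\in\R:1+it\in K\}$. Then $\log\zeta$ is universal on $K$ if and only if
\begin{enumerate}[$(i)$]
\item $K$ lies in the strip $1/2<\Re(s)\le1$,
\item the set $\{s:\Re(s)<1\}\setminus K$ is connected, and
\item $E$ is thin.
\end{enumerate}
In that case $\zeta$ is also universal on $K$. Conversely, if $\zeta$ is universal on $K$, then $(i)$ and $(ii)$ hold and $I(\mu)=\infty$ for every real measure $\mu\ne0$ on $E$.
\end{thm}

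\begin{example}
The zeta function is universal on the closed disc $\abs{s-4/5}\le1/5$. It is not universal on the arc $\abs{s-1}=1/5$, $\Re(s)\le1$, although this arc has connected complement and meets the line in only two points.
\end{example}

\subsection{Which sets are thin?}
The \emph{logarithmic dimension} of $E$ is the infimum of those $\alpha>0$ for which $E$ has Hausdorff measure zero with respect to the gauge $(\log 1/r)^{-\alpha}$. It is infinite when $E$ has positive Hausdorff dimension. If it is less than $1$, then $E$ has logarithmic capacity zero.

\begin{thm}\label{t:size}
Let $E\subset\R$ be compact.
\begin{enumerate}[$(i)$]
\item If $E$ has logarithmic capacity zero, then $E$ is thin.
\item If $E$ has logarithmic dimension greater than $2$, then it carries a probability measure with $I(\mu)<\infty$, and for both signs
\begin{equation}\label{e:lower}
\inf_{\tau\in\R}\max_{t\in E}\abs{\zeta(1+it+i\tau)}^{\pm1}>0 .
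\end{equation}
\item For each $1<\alpha<2$ there are two compact sets of logarithmic dimension $\alpha$, of which one is thin and the other carries a probability measure with $I(\mu)<\infty$.
\end{enumerate}
\end{thm}

Thus the obstruction \eqref{e:and} persists on sets far smaller than intervals. Between logarithmic dimensions $1$ and $2$, dimension does not decide whether $\zeta$ is universal. The two sets in $(iii)$ differ in their additive structure.

\subsection{Universality of the derivatives}
For the derivatives no smallness of the set is needed, if we allow an exceptional set of small measure.

\begin{thm}\label{t:ae}
Let $f_1,\dots,f_k:\R\to\C$ be measurable, let $J$ be a compact interval and let $\epsilon>0$. Then the set of $\tau>0$ for which
\[
\meas\Big\{t\in J:\ \max_{1\le j\le k}\abs{\zeta^{(j)}(1+it+i\tau)-f_j(t)}>\epsilon\Big\}<\epsilon
\]
has positive lower density. In particular there are $\tau_n\to\infty$ such that, for almost every $t\in\R$,
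\[
\zeta^{(j)}(1+it+i\tau_n)\to f_j(t)\qquad(1\le j\le k).
\]
\end{thm}

The theorem becomes false if $j=0$ is included, or if the distance is measured in $L^1$-norm; see Remark \ref{r:sharp}.

In sup-norm there is a geometric criterion. A compact subset of $\R$ is a \emph{Carleson set} if the lengths $l_n$ of its bounded complementary intervals satisfy $\sum l_n\log(1/l_n)<\infty$.

\begin{thm}\label{t:carl}
Let $k\ge2$ and let $E\subset\R$ be compact and nonempty. Then $\zeta^{(k)}$ is universal on $1+iE$ if and only if $E$ contains no Carleson set of positive Lebesgue measure.
\end{thm}

\subsection{The method and its limits}
As in Bagchi's proof of Theorem \ref{t:vor}, duality leads to an entire function $F$ with $\sum_p\abs{F(\log p)}/p<\infty$. In the open strip one wins because a nonzero $F$ must grow exponentially. When $K$ reaches the line there need be no growth at all. We show instead that $F$ is the Fourier transform of a distribution on $E$, and then that this distribution is a measure. Theorem \ref{t:ae} is proved by a direct construction, and Theorem \ref{t:carl} rests on a theorem of Khrushchev \cite{Khr}.

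Our definition asks for a positive density of shifts. For $K\subset\{\Re(s)>1/2\}$, the proofs show that nothing changes if one asks only for arbitrarily large shifts. For $\Re(s)\le1/2$ we say nothing about that weaker property, for which see \cite{And1,And2}. In particular we do not decide whether the values $\zeta(1/2+it)$ are dense. Also, our necessary and our sufficient condition for $\zeta$ itself agree only if the following has a positive answer.

\begin{prob}
Does every compact set that is not thin carry a real measure $\mu\ne0$ with $I(\mu)<\infty$?
\end{prob}

\section{From Dirichlet polynomials to shifts}

Let $X_p$ be independent random variables, uniformly distributed on the unit circle, and write $\ell_p(s,z)=-\log(1-zp^{-s})$. We use Bagchi's limit theorem (\cite{Bagchi}, \cite[Chapter 5]{Laur}, \cite[Theorem 4.12]{Steuding}). It states that almost surely $\sum_p\ell_p(s,X_p)$ converges locally uniformly in $\Re(s)>1/2$, and that for each closed rectangle $R$ in this half-plane the shifts $\zeta(s+i\tau)$ have a limiting distribution in $C(R)$, namely the law of
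\[
\zeta(s,X)=\exp\sum_p\ell_p(s,X_p).
\]

Let $p_n$ be the $n$-th prime. Using alternating signs as in \cite{And3}, we fix the function
\[
H(s)=\sum_{n\ge1}\ell_{p_n}(s,(-1)^n),
\]
where the series converges locally uniformly in $\Re(s)>1/2$. Let $\D_Q$ be the set of finite sums
\[
D(s)=\sum_{p>Q}c_pp^{-s},\qquad\abs{c_p}\le1 .
\]

\begin{prop}\label{p:shift}
Let $R$ be a compact subset of $\Re(s)>1/2$ and let $0<\epsilon<1$. There is a $Q$ such that, for every $D\in\D_Q$, the set of $\tau>0$ with
\[
\max_{s\in R}\abs{\log\zeta(s+i\tau)-H(s)-D(s)}<\epsilon
\]
has positive lower density.
\end{prop}

\begin{proof}
We may assume that $R$ is a rectangle with sides parallel to the axes that contains $s=2$. Let $V$ be a bounded open neighbourhood of $R$ in a half-plane $\Re(s)>\sigma_1>1/2$. Suppose that $D$ involves only primes $Q<p\le P$. Choose independent unimodular random variables $\omega_p$ with mean $c_p$. Then
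\[
\mathbb E\iint_V\Big|\sum_{Q<p\le P}(\omega_p-c_p)p^{-s}\Big|^2d\sigma\,dt\ll\sum_{p>Q}p^{-2\sigma_1}.
\]
The $L^2(V)$-norm of a holomorphic function controls its maximum on $R$, and $\ell_p(s,z)=zp^{-s}+O(p^{-2\sigma_1})$. So if $Q$ is large in terms of $R$ and $\epsilon$, there are unimodular numbers $\omega_p$ with
\[
\max_R\Big|\sum_{Q<p\le P}\ell_p(s,\omega_p)-D(s)\Big|<\frac\epsilon4 .
\]
We also take $Q$ so large that the part of $H$ with $p>Q$ has modulus less than $\epsilon/4$ on $R$, and that for each $P\ge Q$ the same holds for $\sum_{p>P}\ell_p(s,X_p)$ with probability at least $1/2$.

Put $\omega_{p_n}=(-1)^n$ for $p_n\le Q$. With positive probability, independently of the primes $p>P$, all $X_p$ with $p\le P$ are as close to $\omega_p$ as we wish. Hence $\zeta(s,X)$ lies with positive probability in the open set
\[
\{e^{H+D+h}:\ h\in C(R),\ \max_R\abs h<\epsilon\}.
\]
By the limit theorem, so does $\zeta(s+i\tau)$ for a set of $\tau$ of positive lower density. For such $\tau$ the function $\log\zeta(s+i\tau)-H-D-h$ is a constant in $2\pi i\mathbb Z$. At $s=2$ its modulus is less than $3$, so it vanishes.
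\end{proof}

\section{The obstructions}

\subsection{Two uniform bounds}

\begin{lem}\label{l:L2}
For every $a>0$ we have $\displaystyle\sup_\tau\int_{-a}^a\abs{\log\zeta(1+it+i\tau)}^2dt<\infty$.
\end{lem}

\begin{proof}
The Dirichlet coefficients of $\log\zeta$ are nonnegative. For $1<\sigma<2$ the majorant principle \cite[Chapter 7, Theorem 3]{Mont} therefore gives
\[
\int_{-a}^a\abs{\log\zeta(\sigma+it+i\tau)}^2dt\le3\int_{-a}^a\abs{\log\zeta(\sigma+it)}^2dt\ll_a1 .
\]
Now let $\sigma\to1$ and use Fatou's lemma.
\end{proof}

The next lemma extends to measures the termwise integration used for intervals in \cite{And1}.

\begin{lem}\label{l:bdd}
If $I(\mu)<\infty$, then $\int\log\zeta(\sigma+it+i\tau)\,d\mu(t)$ is bounded uniformly for $\sigma>1$ and $\tau\in\R$.
\end{lem}

\begin{proof}
By the Euler product it suffices to show that $\sum_p\abs{\hat\mu(\log p)}/p<\infty$. As $\mu$ has compact support, $\hat\mu=\hat\mu*\kappa$ for some Schwartz function $\kappa$. Hence
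\[
\max_{n\le u\le n+1}\abs{\hat\mu(u)}\ll\int_\R\frac{\abs{\hat\mu(v)}\,dv}{(1+\abs{v-n})^{3}} .
\]
Chebyshev's bound gives $\sum_{n\le\log p\le n+1}1/p\ll1/n$. Finally, $\sum_{n\ge1}n^{-1}(1+\abs{v-n})^{-3}$ is $O(1/v)$ for $v\ge1$ and $O((1+\abs v)^{-2})$ for $v<1$.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{t:main}}\label{s:nec}
Suppose that $\zeta$ or $\log\zeta$ is universal on $K$. In either case $\zeta$ approximates $e^g$ for every $g\in A(K)$.

\medskip\noindent\emph{Condition $(i)$.}
On a line $\sigma>1$ the zeta function is bounded, so $K$ cannot meet such a line. On a line $\sigma\le1/2$ the set of $t$ with $1/2\le\abs{\zeta(\sigma+it)}\le2$ has density zero, so $K$ cannot meet these lines either. For $\sigma=1/2$ the density statement follows from Selberg's theorem that $\log\abs{\zeta(1/2+it)}/\sqrt{\frac12\log\log t}$ has a Gaussian limit law \cite{Selberg}. For $\sigma<1/2$ it follows from the relation $\abs{\zeta(\sigma+it)}\asymp t^{1/2-\sigma}\abs{\zeta(1-\sigma+it)}$ and the limit theorem, since $\zeta(1-\sigma,X)\ne0$ almost surely.

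\medskip\noindent\emph{Condition $(ii)$.}
Let $\Pi=\{\Re(s)<1\}$. If $\Pi\setminus K$ is disconnected, it has a bounded component $U$. Fix $s_0\in U$, and take $M$ so large that $f(s)=M+1/(s-s_0)$ has positive real part on $K$. Then $\zeta$ approximates $f$. So for every $0<\delta<1$ there are arbitrarily large $\tau$ such that
\[
\Phi(s)=(s-s_0)\big(\zeta(s+i\tau)-M\big)-1
\]
satisfies $\abs\Phi\le\delta$ on $K$. For large $\tau$ this function is holomorphic near $\overline U$.

Let $\Gamma$ be a bounded open segment of $\partial\Pi$ containing $\overline U\cap\partial\Pi$. Let $\omega(s)$ be its harmonic measure in $\Pi$, and let $v$ be the Poisson integral in $\Pi$ of $1_\Gamma\log^+\abs\Phi$. We claim that
\[
\log\abs\Phi\le v+(1-\omega)\log\delta\qquad\text{in }U .
\]
The inequality holds at the points of $\partial U\cap\Pi$, since these belong to $K$. It holds in the limit at the points of $\partial U\cap\Gamma$, where $\omega\to1$ and $v\to\log^+\abs\Phi$. The claim follows from the maximum principle.

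Now $\Phi(s_0)=-1$ and $\omega(s_0)<1$, while $v(s_0)$ is bounded independently of $\tau$ by Lemma \ref{l:L2}. This is a contradiction when $\delta$ is small.

\medskip\noindent\emph{Condition $(iii)$.}
Let $\mu\ne0$ be a measure on $E$ with $I(\mu)<\infty$. By Lemma \ref{l:bdd}, $\int\log\zeta(1+it+i\tau)\,d\mu(t)$ is bounded for large $\tau$. There are polynomials $g$ for which $\Re\int g(1+it)\,d\mu(t)$ is arbitrarily large, and $\log\zeta$ cannot approximate these. If $\mu$ is real, then taking real parts shows that $\zeta$ cannot approximate $e^g$. \qed

\section{Proof of Theorem \ref{t:size}}

\subsection{Sets of capacity zero}
Let $\mu\ne0$ be a measure on $E$ with $I(\mu)<\infty$. Since $\hat\mu$ is bounded, $\int_1^\infty\abs{\hat\mu(u)}^2du/u<\infty$. Moreover
\[
\int_1^Y\big(\abs{\hat\mu(-u)}^2-\abs{\hat\mu(u)}^2\big)\frac{du}u
=2i\iint\int_1^Y\frac{\sin u(t-t')}{u}\,du\,d\mu(t)\,d\bar\mu(t')
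\]
is bounded in $Y$. Thus $\int_\R\abs{\hat\mu(u)}^2(1+\abs u)^{-1}du<\infty$. By the theorem of Beurling and Deny (\cite{Deny}, \cite[Chapter III]{KS}), a compact set that supports a nonzero distribution with this property has positive logarithmic capacity. This proves $(i)$.

\subsection{Large sets}
Suppose that $E$ has logarithmic dimension greater than $2$. By Frostman's lemma there are $\alpha>2$ and a probability measure $\mu$ on $E$ with $\mu([x-r,x+r])\ll(\log1/r)^{-\alpha}$ for all $x$ and $r\le1/2$. Using the Fej\'er kernel we find, for $Y\ge2$,
\[
\frac1Y\int_Y^{2Y}\abs{\hat\mu(u)}^2du\ll(\mu\times\mu)\{\abs{t-t'}\le1/Y\}\ll(\log Y)^{-\alpha}.
\]
The Cauchy--Schwarz inequality gives $I(\mu)\ll\sum_{j\ge1}j^{-\alpha/2}<\infty$. By Lemma \ref{l:bdd} there is then a $c>0$ with $\max_{t\in E}\abs{\zeta(\sigma+it+i\tau)}^{\pm1}\ge c$ for all $\sigma>1$ and all $\tau$. Letting $\sigma\to1$ gives \eqref{e:lower}. This proves $(ii)$.

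\subsection{Two Cantor sets}
Fix $1<\alpha<2$. Take an odd number $b=2m-1$ so large that $L=b^{1/\alpha}$ satisfies
\[
\sqrt{2b}<L<m .
\]
Put $N_j=2^{\lfloor ML^j\rfloor}$, with $M$ so large that $N_{j+1}/N_j\ge 2^{b+4}$ for all $j\ge1$. For a set $\mathcal S$ of $b$ integers in $[0,2^b]$, let
\[
E(\mathcal S)=\Big\{\sum_{j\ge1}\frac{d_j}{N_j}:\ d_j\in\mathcal S\Big\}.
\]
The growth of $N_j$ ensures that, for integers $e_i$,
\begin{equation}\label{e:lac}
\sum_{i\le j}\frac{e_i}{N_i}=0,\quad\abs{e_i}\le2^{b+1}\qquad\Longrightarrow\qquad e_1=\dots=e_j=0 .
\end{equation}
The set $E(\mathcal S)$ is covered by $b^j$ intervals of length $O(1/N_{j+1})$, at mutual distance at least $1/(2N_j)$. Also $(\log N_j)^{-\alpha}\asymp(\log N_{j+1})^{-\alpha}\asymp b^{-j}$. These coverings, and the measure that gives each interval mass $b^{-j}$, show that $E(\mathcal S)$ has logarithmic dimension $\alpha$.

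First let $\mathcal S=\{0,1,\dots,b-1\}$. Define a probability measure $\mu$ by taking the digits independent, each the sum of two independent uniform elements of $\{0,\dots,m-1\}$. Then
\[
\abs{\hat\mu(u)}\le\prod_{i\le j}\Big|\frac1m\sum_{x=0}^{m-1}e^{-ixu/N_i}\Big|^2 .
\]
The right side has period $2\pi N_j$, and its mean is $m^{-j}$ by \eqref{e:lac}. So the range $2\pi N_j\le u\le2\pi N_{j+1}$ contributes $O(L^jm^{-j})$ to $I(\mu)$, and $I(\mu)<\infty$.

Next let $\mathcal S=\{1,2,4,\dots,2^{b-1}\}$, and let $\mu\neq0$ be any complex measure on $E(\mathcal S)$. Let $\mu_j$ be its image under truncation after $j$ digits. The total variations $\|\mu_j\|$ are nondecreasing and eventually positive. The function $P=\hat\mu_j$ has period $2\pi N_j$ and at most $b^j$ frequencies.

We use the classical fourth moment argument \cite{Rudin}, with norms taken as means over a period. By \eqref{e:lac}, a number has at most $2^j$ ordered representations as a sum of two frequencies of $P$. Hence $\|P\|_4^4\le2^j\|P\|_2^4$, and H\"older's inequality gives
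\[
\|P\|_1\ge\frac{\|P\|_2^3}{\|P\|_4^2}\ge2^{-j/2}\|P\|_2\ge(2b)^{-j/2}\|\mu_j\| .
\]
Since $\hat\mu(u)-P(u)\ll u/N_{j+1}$ for $u>0$, there is a $c>0$ such that, for all large $j$,
\[
\int_{2\pi N_j}^{N_{j+1}}\abs{\hat\mu(u)}\frac{du}u\ge cL^j(2b)^{-j/2}-O(1).
\]
This tends to infinity, so $E(\mathcal S)$ is thin. This proves $(iii)$. \qed

\section{Proof of sufficiency in Theorem \ref{t:main}}

\subsection{From primes to integrals}
We need the following theorem of Duffin and Schaeffer (\cite{DS}, \cite[\S10.5]{Boas}). Let $(\lambda_n)_{n\in\mathbb Z}$ be a real sequence with $\inf_{m\ne n}\abs{\lambda_m-\lambda_n}>0$ and $\lambda_n=n\eta+O(1)$. Then an entire function of exponential type less than $\pi/\eta$ that is bounded on the sequence is bounded on $\R$.

\begin{lem}\label{l:primes}
Let $F$ be entire of exponential type and bounded on $(-\infty,0]$. If $\sum_p\abs{F(\log p)}/p<\infty$, then $F(u)\ll1+\abs u$ on $\R$, and $\int_1^\infty\abs{F(u)}\,du/u<\infty$.
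\end{lem}

\begin{proof}
The function
\[
G(z)=\frac1z\Big(F(z)-F(0)\frac{\sin z}z\Big)
\]
is entire, of exponential type at most $\beta$ say. On the real axis $G(u)=F(u)/u+O(u^{-2})$. Let $0<\eta<\min(1,\pi/\beta)$ be small in terms of $\beta$. By the prime number theorem,
\begin{equation}\label{e:pnt}
\sum_{n\eta\le\log p\le(n+1/2)\eta}\frac1p\gg_\eta\frac1n\qquad(n\ge n_0).
\end{equation}
For $n\ge n_0$ let $\lambda_n$ be a value of $\log p$ in this range at which $\abs F$ is least. For $n<n_0$ let $\lambda_n=n\eta$. Then $\sum_{n\ge0}\abs{G(\lambda_n)}<\infty$, and $G$ is bounded on the whole sequence. So $G$ is bounded on $\R$, which is the first assertion.

It follows that $G$ has spectrum in $[-\beta,\beta]$. Thus $G'=G*\kappa$ for a Schwartz function $\kappa$ depending only on $\beta$. For $Y>0$ put $w(u)=(1+\operatorname{dist}(u,[0,Y]))^{-2}$. Then $w(u)\le(1+\abs{u-v})^2w(v)$, and therefore
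\[
\int w\abs{G'}\le C_\beta\int w\abs G<\infty .
\]
On $[n\eta,(n+1)\eta]$ we have $\abs{G(u)}\le\abs{G(\lambda_n)}+\int_{n\eta}^{(n+1)\eta}\abs{G'}$. Multiplying by $w$, integrating and summing over $n$, we get
\[
\int w\abs G\le4\eta\sum_nw(\lambda_n)\abs{G(\lambda_n)}+4\eta C_\beta\int w\abs G .
\]
We may assume that $4\eta C_\beta\le1/2$. The sum on the right is bounded independently of $Y$. Letting $Y\to\infty$ gives $\int_0^\infty\abs G<\infty$.
\end{proof}

\subsection{Measures that reach the line}
In the next two lemmas $K$ satisfies $(i)$ and $(ii)$ of Theorem \ref{t:main}, $\mu$ is a complex measure on $K$, and
\begin{equation}\label{e:F}
F(z)=\int_Ke^{-z(s-1)}\,d\mu(s).
\end{equation}
We assume that $F(u)\ll1+\abs u$ on $\R$. By the Paley--Wiener--Schwartz theorem, $F=\hat S$ for a distribution $S$ of compact support in $\R$. We write $P_y(x)=y/(\pi(x^2+y^2))$ for the Poisson kernel, and $P[\phi](x+iy)=(P_y*\phi)(x)$.

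\begin{lem}\label{l:supp}
The distribution $S$ is supported on $E$.
\end{lem}

\begin{proof}
Differentiating at $z=0$ shows that $\int q\,d\mu=\langle S,q(1+it)\rangle$ for all polynomials $q$. Hence the Cauchy transforms
\[
C_\mu(w)=\int\frac{d\mu(s)}{w-s},\qquad C_S(w)=\Big\langle S,\frac1{w-1-it}\Big\rangle
\]
agree for large $\abs w$. They therefore agree on $\Re(w)>1$, and by $(ii)$ also on $\{\Re(w)<1\}\setminus K$. So, locally uniformly for $x\notin E$ as $y\to0^+$,
\[
2\pi(P_y*S)(x)=C_S(1+y+ix)-C_S(1-y+ix)\to C_\mu(1+ix)-C_\mu(1+ix)=0 .
\]
Since $P_y*S\to S$ as distributions, $S$ vanishes off $E$.
\end{proof}

Let $\mu_E$ be the restriction of $\mu$ to the line $\Re(s)=1$, regarded as a measure on $E$. The proof of the next lemma uses a Phragm\'en--Lindel\"of argument of the kind due to Dahlberg \cite{Dahlberg}. Such arguments were applied to one-sided spectral problems by Kozma and Olevskii; see \cite{KO}.

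\begin{lem}\label{l:meas}
If $E$ has Hausdorff dimension zero, then $S=\mu_E$.
\end{lem}

\begin{proof}
Write the points of $K$ as $s=1-r+it$ with $r\ge0$, and put
\[
\phi(x)=\int_{r>0}P_r(x-t)\,d\mu(s).
\]
Then $\phi\in L^1(\R)$. Also $\phi$ is continuous off $E$ and tends to zero at infinity. By \eqref{e:F}, $F(u)=\hat\mu_E(u)+\hat\phi(u)$ for $u\le0$. So the distribution $\Delta=\mu_E+\phi-S$ has a Fourier transform that vanishes for $u\le0$ and is $O(1+u)$ for $u>0$. Consequently
\[
W(z)=P[\Delta](z)=\frac1{2\pi}\int_0^\infty\hat\Delta(u)e^{iuz}\,du
\]
is holomorphic for $z=x+iy$, $y>0$, and $W(z)\ll y^{-1}+y^{-2}$. By Lemma \ref{l:supp}, $W(z)\to\phi(x_0)$ as $z\to x_0\in\R\setminus E$. Also $W(z)\to0$ as $\abs z\to\infty$. Thus the subharmonic function
\[
v=\log\abs W-P[\log(1+\abs\phi)]
\]
has upper limit at most $0$ at infinity and at each point of $\R\setminus E$, and $v\le Cy^{-1/2}$ for $y\le1$.

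We claim that $v\le0$. Given $0<\delta<1$, cover $E$ by finitely many open intervals $J_n$ with $\sum\abs{J_n}^{1/2}<\delta$. Merging intervals that overlap does not increase this sum, so we may assume that they are disjoint. Put
\[
h_n=P\big[1_{J_n}\operatorname{dist}(\cdot,\partial J_n)^{-1/2}\big].
\]
Let $z$ lie on the semicircle with diameter $J_n$. Then $y\le\abs{J_n}/2$, and $x$ is within $y$ of an endpoint of $J_n$. The subinterval of length $y$ at that endpoint has harmonic measure at least $1/(2\pi)$ at $z$. Hence $h_n(z)\ge y^{-1/2}/(2\pi)$.

Apply the maximum principle in the upper half-plane with the closed half-discs over the $J_n$ removed. It gives $v\le2\pi C\sum_nh_n$ there. A fixed point $z$ lies in this domain when $\delta$ is small, and $\sum_nh_n(z)\ll_z\sum_n\abs{J_n}^{1/2}<\delta$. Letting $\delta\to0$ proves the claim.

Jensen's inequality now gives $\abs W\le1+P[\abs\phi]$. Letting $y\to0$, we get
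\[
\abs{\langle\Delta,\psi\rangle}\le\int\abs\psi(1+\abs\phi)
\]
for every test function $\psi$. So $\Delta$ is a locally integrable function. The same then holds for $\mu_E-S=\Delta-\phi$. This function is supported on the null set $E$, so it is zero.
\end{proof}

\subsection{Completion of the proof}
Assume $(i)$, $(ii)$ and $(iii)$. By $(i)$ and $(ii)$ the set $\C\setminus K$ is connected, so polynomials are dense in $A(K)$ by Mergelyan's theorem. By $(iii)$ and Theorem \ref{t:size}$(ii)$, $E$ has Hausdorff dimension zero.

Let $g\in A(K)$. By Proposition \ref{p:shift} it suffices to show that, for every $Q$, the function $g-H$ lies in the closure of $\D_Q$ in $C(K)$. Suppose that it does not. Since $\D_Q$ is convex and contains $0$, the Hahn--Banach theorem gives a measure $\mu$ on $K$ with
\begin{equation}\label{e:HB}
\Re\int D\,d\mu\le1<\Re\int(g-H)\,d\mu\qquad(D\in\D_Q).
\end{equation}
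Define $F$ by \eqref{e:F}. Choosing the arguments of the $c_p$ suitably, we obtain $\sum_{p>Q}\abs{F(\log p)}/p\le1$. By $(i)$, $F$ is bounded on $(-\infty,0]$.

Lemma \ref{l:primes} therefore applies. Lemmas \ref{l:supp} and \ref{l:meas} then give $F=\hat\mu_E$, so that $I(\mu_E)<\infty$. As $E$ is thin, $\mu_E=0$, and $F$ vanishes identically. Hence $\mu$ annihilates all polynomials, and so all of $A(K)$. This contradicts \eqref{e:HB}. \qed

\section{The derivatives}

\subsection{Realizing a function by primes}

\begin{lem}\label{l:real}
Let $J$ be a compact interval and let $k\ge1$. Let
\[
B_N(t)=\int_\R b_N(u)e^{-iut}\,du\qquad(N=1,2,\dots)
\]
be smooth, uniformly bounded functions supported in a fixed compact set. Suppose that there are $U_N\to\infty$ such that, for large $N$,
\[
\abs{b_N(u)}\le\frac1u\quad(u\ge U_N),\qquad\text{and}\qquad\int_{-\infty}^{U_N}(1+\abs u)^k\abs{b_N(u)}\,du\to0 .
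\]
Then for every $Q$ there are $D_N\in\D_Q$ with $D_N(1+it)-B_N(t)\to0$ in $C^k(J)$.
\end{lem}

\begin{proof}
For large $N$ take $c_p=b_N(\log p)\log p$ when $\log p>U_N$, and $c_p=0$ otherwise. Then $\abs{c_p}\le1$. The functions $b_N$ and $b_N'$ are uniformly bounded. So for $0\le j\le k$ and $t\in J$, the function $G(u)=(-iu)^jb_N(u)e^{-iut}$ satisfies $\abs G+\abs{G'}\ll u^k$ for $u\ge1$. The prime number theorem gives
\[
\sum_{\log p\le u}\frac{\log p}p=u+c_0+O(e^{-c\sqrt u}).
\]
By partial summation, uniformly for $t\in J$,
\[
\frac{d^j}{dt^j}\sum_p\frac{c_p}{p^{1+it}}=\sum_{\log p>U_N}\frac{\log p}pG(\log p)=\int_{U_N}^\infty G(u)\,du+o(1)=B_N^{(j)}(t)+o(1).
\]
Since $b_N$ is a Schwartz function, these series converge absolutely and uniformly, and we may truncate them.
\end{proof}

\subsection{Proof of Theorem \ref{t:ae}}
The next lemma is in the spirit of Menshov's representation theorem and its analytic version by Kahane and Katznelson \cite{KK}. The use of a curved phase to make Fourier coefficients small is a classical device.

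\begin{lem}\label{l:chirp}
Let $j\ge1$, let $h$ be measurable on $J$, and let $Q,\epsilon>0$. There is a $D\in\D_Q$ such that $d(t)=D(1+it)$ satisfies $\max_J\abs{d^{(l)}}<\epsilon$ for $0\le l<j$, and $\abs{d^{(j)}-h}<\epsilon$ on $J$ outside a set of measure less than $\epsilon$.
\end{lem}

\begin{proof}
We may assume that $h\in C_c^\infty(\R)$. Let $\delta>0$ be small. By Runge's theorem, applied to $1/z$, there is a polynomial $q(z)=\sum_{n\ge1}q_nz^n$ with $\abs{q-1}<\delta$ on the unit circle outside an arc of length $\delta$. Put
\[
B_N(t)=h(t)\sum_{n\ge1}q_n\,(-inNe^t)^{-j}\exp(-inNe^t).
\]
As $N\to\infty$ with $q$ fixed,
\[
B_N^{(l)}(t)\ll\frac1N\quad(l<j),\qquad B_N^{(j)}(t)=h(t)\,q\big(\exp(-iNe^t)\big)+O\Big(\frac1N\Big).
\]
The set of $t\in J$ for which $\exp(-iNe^t)$ lies in the exceptional arc has measure $O_J(\delta)$.

It remains to check the hypotheses of Lemma \ref{l:real}. The function $b_N(u)=(2\pi)^{-1}\int B_N(t)e^{iut}dt$ is $N^{-j}$ times a finite sum of oscillatory integrals, with fixed smooth amplitudes and phases $ut-nNe^t$. The second derivatives of the phases have size $\asymp N$. So van der Corput's lemma gives
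\[
b_N(u)\ll N^{-j-1/2}\le N^{-3/2}.
\]
For suitable $0<c<C$ and $u\notin[cN,CN]$, the first derivatives of the phases have size $\gg N+\abs u$. There, integration by parts gives $b_N(u)\ll_A(N+\abs u)^{-A}$ for every $A$. Hence Lemma \ref{l:real} applies with $U_N=cN$.
\end{proof}

Put $a(t)=H(1+it)$. For a smooth function $y(t)$ we have
\begin{equation}\label{e:chain}
\frac{d^j}{dt^j}e^{a+y}=e^{a+y}\Big(y^{(j)}+Y_j\big(t;y',\dots,y^{(j-1)}\big)\Big),
\end{equation}
where $Y_j$ is a polynomial in $y',\dots,y^{(j-1)}$ whose coefficients are smooth functions of $t$. Define measurable functions $h_1,\dots,h_k$ successively by
\[
e^{a}\big(h_j+Y_j(t;h_1,\dots,h_{j-1})\big)=i^jf_j .
\]
They are bounded on a set $J'\subset J$ with $\meas(J\setminus J')<\epsilon/2$. By \eqref{e:chain} there is an $\eta>0$ with the following property. If $t\in J'$, and if $\abs{y(t)}<\eta$ and $\abs{y^{(j)}(t)-h_j(t)}<\eta$ for $1\le j\le k$, then $\abs{(e^{a+y})^{(j)}(t)-i^jf_j(t)}<\epsilon$ for $1\le j\le k$. We shall use this with
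\[
y_\tau(t)=\log\zeta(1+it+i\tau)-a(t),\qquad (e^{a+y_\tau})^{(j)}(t)=i^j\zeta^{(j)}(1+it+i\tau).
\]

Apply Proposition \ref{p:shift} on a rectangle with $1+iJ$ in its interior, and use Cauchy's estimates. This gives a $Q$ such that, for every $D\in\D_Q$,
\begin{equation}\label{e:Ck}
\|y_\tau(t)-D(1+it)\|_{C^k(J)}<\eta/2
\end{equation}
for a set of $\tau$ of positive lower density.

We now choose $D=D_1+\dots+D_k$. Given $D_1,\dots,D_{j-1}$, take $D_j$ from Lemma \ref{l:chirp}, with accuracy $\min(\eta,\epsilon)/(2k)$ and target
\[
h_j(t)-\frac{d^j}{dt^j}\sum_{l<j}D_l(1+it),
\]
using only primes larger than $Q$ and larger than all those used before. Then $D\in\D_Q$. The function $d(t)=D(1+it)$ satisfies $\abs d<\eta/2$ and $\abs{d^{(j)}-h_j}<\eta/2$ for $1\le j\le k$, on $J$ outside a set of measure less than $\epsilon/2$. Together with \eqref{e:Ck} this proves the first assertion. The second follows from the Borel--Cantelli lemma, on taking $J=[-n,n]$ and $\epsilon=2^{-n}$. \qed

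\begin{rem}\label{r:sharp}
By Lemma \ref{l:L2}, the shifts of $\zeta(1+it)$ cannot approach a large constant in measure. Next, suppose that $\mu\ne0$ has compact support and that $\hat\mu(u)\ll_Au^{-A}$ for every $A$ as $u\to+\infty$. Then
\[
\int\zeta^{(k)}(\sigma+it+i\tau)\,d\mu(t)=\sum_{n\ge1}\frac{(-\log n)^k\,\hat\mu(\log n)}{n^{\sigma+i\tau}}
\]
is bounded uniformly for $\sigma>1$, and hence for $\sigma=1$ and large $\tau$. So $\zeta^{(k)}$ is not universal on $1+iE$ if $E$ carries such a measure. Taking $\mu$ with a smooth density, we see that Theorem \ref{t:ae} fails in $L^1$-norm.
\end{rem}

\subsection{Proof of Theorem \ref{t:carl}}
Choose a compact interval $J\supset E$, a function $\chi\in C_c^\infty(\R)$ equal to $1$ near $J$, and $\theta>0$ such that $\chi$ is supported in $(-\pi/\theta,\pi/\theta)$. The map $t\mapsto e^{i\theta t}$ identifies $E$ with a subset of the circle, and a measure $\mu$ on $E$ then has Fourier coefficients $\hat\mu(\theta n)$. Khrushchev's theorem (\cite{Khr}; see also \cite{HJ,BLM}) states the following.
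\begin{enumerate}[(a)]
\item If $E$ contains a Carleson set of positive measure, then it carries a measure $\mu\ne0$ with $\hat\mu(\theta n)\ll_An^{-A}$ for every $A$ as $n\to+\infty$.
\item If it contains no such set, and if $\gamma>0$, then the only measure on $E$ with $\sum_{n\ge1}n^{\gamma}\abs{\hat\mu(\theta n)}^2<\infty$ is zero.
\end{enumerate}

In case (a), expand $\chi(t)e^{-iut}$ in a Fourier series. This gives $\hat\mu(u)=\sum_{n\in\mathbb Z}\hat\mu(\theta n)\kappa(u-\theta n)$ with a Schwartz function $\kappa$. Hence $\hat\mu(u)\ll_Au^{-A}$ as $u\to+\infty$, and $\zeta^{(k)}$ is not universal, by Remark \ref{r:sharp}.

In case (b), let $f\in C(E)$, and define $h\in C(E)$ by $e^a(h+Y_k(t;0,\dots,0))=i^kf$. For each $N$ there is a finite sum $q(t)=\sum_{n\ge N}q_ne^{-i\theta nt}$ with
\[
\sum_n n^{-1/2}\abs{q_n}^2\le1,\qquad\max_E\abs{q-h}<1/N .
\]
Otherwise the Hahn--Banach theorem would give a measure $\mu\neq0$ on $E$ with $\sum_{n\ge N}n^{1/2}\abs{\hat\mu(\theta n)}^2<\infty$, contrary to (b). Put
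\[
B_N(t)=\chi(t)\sum_{n\ge N}q_n(-i\theta n)^{-k}e^{-i\theta nt}.
\]
Then $B_N^{(k)}=q$ on $J$. For $l<k$ the Cauchy--Schwarz inequality gives $B_N^{(l)}\ll\sum\abs{q_n}/n\ll N^{-1/4}$. Since $\abs{q_n}\le n^{1/4}$ and $k\ge2$, we also have
\[
b_N(u)\ll_A\sum_{n\ge N}n^{-7/4}(1+\abs{u-\theta n})^{-A}.
\]
So $b_N(u)\ll u^{-7/4}$ for $u\ge\theta N/2$, and $b_N(u)\ll_A(N+\abs u)^{-A}$ for smaller $u$. Thus Lemma \ref{l:real} applies with $U_N=\theta N/2$.

For all $Q$ and $\eta>0$ we therefore obtain a $D\in\D_Q$ such that $d(t)=D(1+it)$ satisfies
\[
\max_E\abs{d^{(l)}}<\eta/2\quad(0\le l<k),\qquad\max_E\abs{d^{(k)}-h}<\eta/2 .
\]
Take $\eta$ small and $Q$ as in \eqref{e:Ck}. Then \eqref{e:chain} gives $\zeta^{(k)}(1+it+i\tau)=f(t)+O(\eta)$ on $E$, for a set of $\tau$ of positive lower density. \qed

\section{Other Dirichlet series with an Euler product}

The classification does not depend on the Euler product. Let
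\[
L(s)=\sum_{n\ge1}\frac{a(n)}{n^s}=\prod_p\prod_{j=1}^d\big(1-\alpha_j(p)p^{-s}\big)^{-1},\qquad\abs{\alpha_j(p)}\le1 .
\]
Suppose that for some $1/2\le\sigma_0<1$ the function $L$ continues holomorphically to $\Re(s)>\sigma_0$, apart from a possible pole at $s=1$, and has polynomial growth in vertical strips. Suppose also that
\[
\int_1^T\abs{L(\sigma+it)}^2dt\ll_\sigma T\quad(\sigma>\sigma_0),\qquad\sum_{p\le x}\abs{a(p)}^2\sim\frac{c_L\,x}{\log x}\quad(c_L>0).
\]
These hypotheses hold with $\sigma_0=1/2$ for Dirichlet $L$-functions and for the Hecke $L$-functions of holomorphic newforms; see \cite{Steuding}.

\begin{thm}
Let $K$ be a nonempty compact subset of $\Re(s)>\sigma_0$. Then $\log L$ is universal on $K$ if and only if $K$ lies in $\Re(s)\le1$ and satisfies $(ii)$ and $(iii)$ of Theorem \ref{t:main}. In that case $L$ is also universal on $K$.
\end{thm}

\begin{proof}
The limit theorem holds for $L$ in $\Re(s)>\sigma_0$ \cite[Theorem 4.12]{Steuding}, with
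\[
\ell_p(s,z)=-\sum_j\log(1-\alpha_j(p)zp^{-s}).
\]
For $H$ take any one realization of $\sum_p\ell_p(s,X_p)$ that converges locally uniformly in $\Re(s)>1/2$. Let $\D_Q$ consist of the finite sums $\sum_{p>Q}c_pa(p)p^{-s}$ with $\abs{c_p}\le1$. Proposition \ref{p:shift} then holds in $\Re(s)>\sigma_0$ with the same proof, the point $s=2$ being replaced by a large real number.

Since $\abs{a(p)}\ge\abs{a(p)}^2/d$, the bound \eqref{e:pnt} holds with $\abs{a(p)}/p$ in place of $1/p$, and hence so does Lemma \ref{l:primes}. Lemmas \ref{l:supp} and \ref{l:meas} involve no arithmetic. This gives sufficiency.

The Dirichlet coefficients of $\log L$ are at most $d$ times those of $\log\zeta$ in modulus. So $\log L$ is bounded on each line $\sigma>1$, and Lemmas \ref{l:L2} and \ref{l:bdd} hold for $L$. Necessity now follows as in Section \ref{s:nec}.
\end{proof}

\end{document}
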